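# Coulomb threshold for a direct first-order transition between a semiconductor and a ferromagnetic metal in a model of FeSi$_{1-x}$Ge$_x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiconductor and the ferromagnetic metal that compete in FeSi$_{1-x}$Ge$_x$ have equal electron densities but need not have equal Fermi levels. A direct transition between them can therefore be preempted by a mixed phase. We study this question without a mean field approximation, in a three-dimensional multiband model with the long-range Coulomb interaction. Let $W$ be the bandwidth, $J$ the interface energy and $g$ the Coulomb coupling. For large $J^2g/W^3$ we prove that there is a surface of first-order transitions in bandwidth, temperature and field. At small $g$ and low temperature the moment jumps across it by nearly $1\,\mu_B$/Fe. As $g,T\to0$ we determine the sharp threshold of $J\sqrt g$ below which a mixed phase intervenes.

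---

FeSi is a nonmagnetic semiconductor whose susceptibility rises steeply on heating [1], whereas isoelectronic FeGe is a magnetic metal. LDA+U calculations found a ferromagnetic metal close in energy to the ground state of FeSi [2]. Anisimov *et al.* [3] then predicted that alloying with Ge drives a first-order transition between the two, and obtained its phase diagram from a two-band model in mean field theory. The transition was observed at $x\approx0.25$ [4]. Yang *et al.* [5] later treated a microscopic chain model, using mean field theory and zero-temperature DMRG.

The mean field treatments compare homogeneous states of equal density. If these have different Fermi levels, a mixture can gain energy by transferring electrons. The solution of Ref. [3] is on the border of this instability: at its $T=B=0$ crossing, the Fermi level of the metal lies exactly at the conduction band edge of the semiconductor. Charge transfer is opposed by the Coulomb interaction. Continuum theories with prescribed domain shapes predict that, in three dimensions, a direct transition returns above a critical value of the charge times the surface tension [6,7]. We know of no proof of this for an electronic Hamiltonian. Quantum Pirogov–Sinai theory [8] assumes gapped phases and short-range forces, and the recent Peierls argument for gapless magnets [9] concerns phases related by symmetry.

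In this letter we prove the existence of the transition of Ref. [3] in a quantum lattice model at fixed density, and we find the criterion for it. Quantum and thermal fluctuations and domains of all shapes are included.

Each cell $x$ of a simple cubic lattice represents two Fe atoms and is neutral with four electrons. Following the band structure described in Ref. [3], it has a narrow conduction orbital $d$, two valence orbitals $c_1,c_2$ and a wide conduction orbital $c_3$. With $\mu_B=k_B=1$ we take $H=K+P+\mathcal C$, where

$$
\begin{aligned}
K&=-\frac W6\sum_{\langle xy\rangle\sigma}\Big(\tfrac12 d^\dagger_{x\sigma}d_{y\sigma}+\sum_{j}c^\dagger_{xj\sigma}c_{yj\sigma}+{\rm h.c.}\Big)+\sum_x\big(3Wn_{x3}-I\,m^d_xm^v_x-Bm_x\big),\\
P&=J\sum_{\langle xy\rangle\sigma}(n^d_{x\sigma}-n^d_{y\sigma})^2+\sum_x\big(h\,n^d_x+Un^d_{x\uparrow}n^d_{x\downarrow}\big),\\
\mathcal C&=\frac g2\sum_{x,y}q_xG_{xy}q_y .
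\end{aligned}\tag{1}
$$

Here $m^d$, $m^v$ and $m$ are the $d$, valence and total moments, and $q_x=4-n_x$. The kernel $G=(-\nabla^2)^{-1}\simeq1/(4\pi|x-y|)$ is the lattice Coulomb potential. The $J$ term equals $-J\sum(m^d_xm^d_y+n^d_xn^d_y)+6J\sum n^d_x$, a nearest-neighbor counterpart of the two interactions of Ref. [3].

We assume

$$0.7W\le I\le0.9W,\quad |B|\le0.1W,\quad 0<g\le W,\quad T\le W,\quad J\ge2W,\quad |h|\le U/2,$$

and that $U/W$ exceeds a large fixed number. By spin reversal we may take $B\ge0$. The letter $C$ denotes numerical constants.

Let $f$ be the free energy per cell of a large cube $\Lambda$. The trace runs over all electron numbers, and we shall see that $\mathcal C$ itself enforces neutrality. The order parameter is the narrow-band occupation $\rho=\partial f/\partial h$. We call $s_x=(n^d_{x\uparrow},n^d_{x\downarrow})$ the *label* of a cell and write its values as $0,\uparrow,\downarrow,2$. The $J$ term is then $J\sum|s_x-s_y|$, where $|\cdot|$ counts differing entries.

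The reference phases are obtained by freezing all labels to $a$ and omitting $\mathcal C$. With $\varepsilon_k=-(W/3)\sum_i\cos k_i$, the bands are $e_{j\sigma}=\varepsilon_k-\sigma(Im_a+B)$ for $j=1,2$ and $e_{3\sigma}=3W+\varepsilon_k-\sigma B$. Put $p_a=hn_a+U\delta_{a,2}$ and

$$
\Omega_a(\mu)=p_a-Bm_a+\mu(4-n_a)+\sum_{j\sigma}\int_k\min(e_{j\sigma}-\mu,0),\qquad f_a=\max_\mu\Omega_a(\mu),
$$

where $\int_k$ is the zone average. Then $f_a$ is the energy of the neutral phase $a$.

Phase $0$ is a semiconductor, with $f_0=0$ and valence band edge $\mu_0=W+B$. Phase $\uparrow$ is a metal with full majority and half-filled minority valence bands. Its moment is 2 per cell, its Fermi level is $\mu_\uparrow=I+B<\mu_0$, and

$$
f_\uparrow=h-h_0,\qquad h_0=I+\alpha W+2B,\qquad \alpha=\int_k|\varepsilon_k|/W<\tfrac12 .
$$

Phase $\downarrow$ follows by reversing $B$.

The functions $v_a=f_a-\Omega_a\ge0$ are convex, and $v_a'$ is the excess electron density. Let $Q\subset\mathbb R^3$ be a cube, and let $X$ be a union of cells of a regular grid on $Q$, with interface area $S(X)>0$ inside $Q$. Set $v_X=v_\uparrow$ on $X$ and $v_X=v_0$ elsewhere, and define

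$$
\Gamma(X)=\min_\psi\int_Q\Big[\tfrac12|\nabla\psi|^2+v_X(\psi)\Big],\qquad
\lambda_c=\sup_{Q,X}\frac{\Gamma(X)}{S(X)} .\tag{2}
$$

Truncation shows that the minimizing $\psi$ may be taken in $[\mu_\uparrow,\mu_0]$.

**Theorem.** *Let $0<\eta\le1/64$.*

*(a) There is a constant $C_\eta$ such that, if $J\sqrt g\ge C_\eta W^{3/2}$, there is a continuous function $h_c(W,T,B)$ with $\rho\le2\eta$ for $h>h_c$ and $\rho\ge1-\eta$ for $h<h_c$. At $h_c$ two phases coexist, each with exactly four electrons per cell. This remains true if $K$ is replaced by any translation-invariant sum of number-conserving on-site and nearest-neighbor terms of norm $O(W)$, including hybridization.*

*(b) For the model (1) in case (a), let $\delta=\eta+(g+T)/W$ be small. Then $h_c=h_0+O(\delta W)$. The momentum distributions of the two phases differ from those of the reference semiconductor and metal by $O(\delta^{1/2})$ in $L^1$. Their moments per cell are $O(\delta^{1/2})$ and $2+O(\delta^{1/2})$, the latter being spontaneous at $B=0$.*

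*(c) For the model (1), the threshold as $g,T\to0$ is $J\sqrt g=\lambda_c$, in the following sense.*

- *If $(J-2W)\sqrt g\ge\lambda_c$, then $\rho\ge1-\eta$ for $h\le h_0-\zeta$ and $\rho\le\eta$ for $h\ge h_0+\zeta$, where $\zeta=C(W^{3/4}g^{1/4}+T)/\eta$.*
- *For each $\lambda<\lambda_c$ there is $c>0$ such that, if $J\sqrt g\le\lambda$ and $g,T$ are small, then $c<\rho<1-c$ on an interval of $h$ of length at least $cW$.*

*If $\mathcal N$ is the largest density of states of the phases $0$ and $\uparrow$ in $[\mu_\uparrow,\mu_0]$, then*

$$
0<\int_{\mu_\uparrow}^{\mu_0}\!\sqrt{2\min(v_0,v_\uparrow)}\,d\mu\ \le\ \lambda_c\ \le\ \tfrac14(\mu_0-\mu_\uparrow)^2\sqrt{\mathcal N}.\tag{3}
$$

We first bound the electrostatic potential and use the bound to cut the system along arbitrary surfaces. A contour argument then gives (a), and variational estimates give (b) and (c). We work at $T>0$. All bounds are uniform in $T$ and pass to $T=0$, those on $\rho$ by concavity of $f$ in $h$.

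Let $\ell=\sqrt{W/g}\ge1$ be the screening length. For a weight $0\le w_x\le8$, which lets charge leak to ground, define $G^w=(-\nabla^2+w/\ell^2)^{-1}$ and $\varphi=G^wq$. Thomson's principle reads

$$
\mathcal C_w\equiv\frac g2\sum_xq_x\varphi_x=\frac g2\min_E\Big[\sum_bE_b^2+\ell^2\sum_x\frac{(q-{\rm div}E)_x^2}{w_x}\Big],\tag{4}
$$

where $b$ runs over bonds and ${\rm div}E=q$ is required wherever $w=0$. The minimizer is $E_{xy}=\varphi_x-\varphi_y$. We also have $0\le G^w_{xy}\le G_{xy}$ and $\sum_b(\nabla_bG^w_{x\cdot})^2\le G^w_{xx}<1$.

Let $V$ be any finite set of cells, $K_V$ the terms of $K$ inside it, and $P$ any real function of its labels. We claim that the Gibbs state of $K_V+P+\mathcal C_w$ satisfies

$$
\langle e^{\pm\varphi_x/\ell^2}\rangle\le C\qquad\text{for all }x\in\mathbb Z^3 .\tag{5}
$$

Related bounds are known for classical Coulomb gases [10].

To prove (5), put $y=\varphi_x/\ell^2$ and $u_x=\langle e^y\rangle$. For $x\in V$ let $c$ be one of the six $c$ modes of the cell, and set $n=c^\dagger c$ and $O=c^\dagger e^{y/2}$. Expanding in eigenstates and using $\ln t\ge1-1/t$ gives the energy–entropy inequality

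$$\langle O^\dagger[H,O]\rangle\ge T\langle O^\dagger O-OO^\dagger\rangle\ge-CTu_x .$$

The left side equals $\langle\mathcal L(H)\rangle$, where $\mathcal L(Z)=O^\dagger ZO-\frac12\{O^\dagger O,Z\}$. Its terms are as follows.

- $\mathcal L(P)=0$ and $\mathcal L(\mathcal C_w)=(1-n)e^y(-Wy+gG^w_{xx}/2)$.
- The seven terms of $K$ containing $x$ contribute at most $CWu_x$. The other on-site terms commute with $O$.
- Split any other bond term into parts $k$ that transfer a definite number of electrons. Such a part changes $y$ by some $\vartheta$ with $|\vartheta|\le8|\nabla_bG^w_{x\cdot}|$, and $\mathcal L(k)=(1-n)e^{y/2}ke^{y/2}[1-\cosh(\vartheta/2)]$. These parts contribute at most $CWu_x\sum_b(\nabla_bG^w_{x\cdot})^2\le CWu_x$.

Hence $\langle(1-n)ye^y\rangle\le Cu_x$. For $t>0$ one has $(1-n)e^y\le e^t+[(1-n)ye^y+1]/t$. Also $q_x\le-2+\sum(1-n)$, summed over the six modes. Choosing $t$ large gives $\langle q_xe^y\rangle\le-u_x+C$.

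By convexity of the exponential,

$$
\sum_{z\sim x}(u_x-u_z)\le\ell^{-2}\langle e^y(q_x-w_xy)\rangle .\tag{6}
$$

Outside $V$ the right side is at most $\ell^{-2}w_x(1-u_x)$, and $u\to1$ at infinity. So if $\sup u>1$, the maximum is attained at some $x\in V$. There the left side of (6) is nonnegative, which forces $u_x\le C$. The other sign follows from $O=ce^{-y/2}$ and $q_x\ge2-\sum n$. This proves (5).

Write $\|\cdot\|_2$ for the root mean square in the Gibbs state. Equation (5) implies

$$
\|\varphi_x\|_2\le C\ell^2,\qquad\|{\rm div}E_x\|_2\le C,\qquad\|E_b\|_2\le C\ell,\qquad|\partial F/\partial w_x|\le CW,\tag{7}
$$

where $F$ is the free energy. For the third bound, write $\varphi=(-\nabla^2+\ell^{-2})^{-1}({\rm div}E+\varphi/\ell^2)$. The gradient of this kernel has $\ell^1$ norm at most $C\int_0^\infty e^{-t/\ell^2}t^{-1/2}dt=C\ell$, by the heat kernel representation. The last bound follows from $\partial\mathcal C_w/\partial w_x=-g\varphi_x^2/2\ell^2$. By Gauss's law, the total charge of a cube is of the order of its surface. The bulk is thus neutral.

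We next cut the system. Almost additivity of this kind is known for classical Coulomb gases in boxes [11], but here we need arbitrary shapes. Let $F(V,P)$ be the free energy with $w=1$ outside $V$ and $w=0$ inside, and let $\partial A$ be the set of bonds leaving $A$. For disjoint $A,A'$ with label functions $P,P'$ we show that

$$
|F(A\cup A',P+P')-F(A,P)-F(A',P')|\le\kappa|\partial A|,\qquad\kappa=CW\ell .\tag{8}
$$

Let $\chi$ be the indicator $1_A$ averaged over a cube of side $\lceil\ell\rceil$, and put

$$w^A_x=|\chi_x-1_A(x)|+\ell\sum_{z\sim x}|\chi_z-\chi_x| .$$

Then $w^A\le7$ and $\sum_xw^A_x\le C\ell|\partial A|$. On a bond, $\chi$ denotes the mean of its two end values. For a field obeying (7),

$$
{\rm div}(\chi E)=1_A\,{\rm div}E+r,\qquad\|r_x\|_2\le Cw^A_x .\tag{9}
$$

Adding or removing the leak $w^A$ changes a free energy by at most $CW\ell|\partial A|$, by (7). Absorbing $r$ in this leak costs $\frac12W\sum_x\langle r_x^2\rangle/w^A_x$ in (4), which obeys the same bound. Removing the terms of $K$ between $A$ and $A'$ costs at most $CW|\partial A|$.

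For the upper bound on $F(A\cup A')$, take the product of the two Gibbs states, with fields $E,E'$, as a trial state. Insert $\chi E+(1-\chi)E'$ in (4). Its square is at most $E^2+E'^2$. Its charge deficit is $r'-r$ plus the part of the leakage of $E'$ lying outside $A\cup A'$. The inequality $(j+r)^2/(w+w')\le j^2/w+r^2/w'$ separates the two costs and gives the bound.

For the lower bound, take the Gibbs state of $A\cup A'$, with field $E$, as a trial state for the decoupled pair. Use $\chi E$ for $A$ and $(1-\chi)E$ for $A'$. The squares add up to at most $E^2$. The deficits are $-r$ for $A$, and $r$ plus the original leakage for $A'$. This proves (8).

By (8) and subadditivity, the free energy per cell of a cube has a limit. The limit is the $f$ of model (1). Indeed, the exterior leak only lowers (4), and the trial field $\chi E$ with $A=\Lambda$ removes it at the cost $\kappa|\partial\Lambda|$.

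We now prove (a). Set $\theta=J/8$ and take $C_\eta$ so large that $\kappa\le J/64$. Let $F(V,a)$ denote $F(V,P)$ with the $P$ of (1), including the $J$ bonds to exterior cells held at the label $a$. The triangle inequality and (8) give

$$
F(A\cup A',a)\le F(A,a)+F(A',a)+\kappa|\partial A| .\tag{10}
$$

Fix a finite set $D$ and a boundary label $a$. A *wall* is a bond whose labels differ. Let $\tau$ be a label configuration equal to $a$ outside $D$, with $n>0$ walls. Let $Y$ be the sum of $|s_x-\tau_x|$ over these walls and their endpoints $x\in D$, and let $\Pi_\tau$ project onto $Y=0$.

Put $D_{a'}=\{x\in D:\tau_x=a'\}$. On each wall of $\tau$ use

$$|s_x-s_z|\ge1-|s_x-\tau_x|-|s_z-\tau_z|,$$

and then cut off the sets $D_{a'}$ with $a'\ne a$ by (8). The free energy $F_\tau$ of $H+2JY$ obeys

$$
F_\tau\ge\sum_{a'}F(D_{a'},a')+(J-2\kappa)n .\tag{11}
$$

We claim that, for $J/W$ large enough,

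$$
F_\tau\ge F(D,a)+Jn/2\ \text{ for all }\tau\quad\Longrightarrow\quad{\rm Prob}(s_x\ne a)\le\eta\ \text{ for all }x\in D .\tag{12}
$$

The proof uses Hölder's inequality in imaginary time, in the spirit of Fröhlich and Lieb [12]. The operator $M(t)=e^{-2JtY}e^{-tH}$ satisfies $\dot M=-(H+2JY+R_t)M$, where $R_t=e^{-2JtY}Ke^{2JtY}-K$. Only $Cn$ terms of $K$ fail to commute with $Y$, so $\|R_t\|\le CWne^{48Jt}$.

Let $\beta=1/T$ and $t\le\beta$. Apply Hölder's inequality to each term of the Dyson series in $R$. In the Schatten norm this gives

$$\|M(t)\|_{\beta/t}\le\exp(-tF_\tau+CtWne^{48Jt}).$$

Since $\Pi_\tau e^{-\beta H}=\Pi_\tau M(t)e^{-(\beta-t)H}$, one more application gives

$$\langle\Pi_\tau\rangle\le\exp[-tn(J/2-CWe^{48Jt})].$$

Choose $t=t_0/J$. For fixed $t_0$ and large $J/W$ we have $t\le\beta$ and $\langle\Pi_\tau\rangle\le e^{-t_0n/4}$.

It remains to count configurations $\tau$, allowing for holes in $D$. Regard the labels as elements of $\mathbb Z_2^2$. Split the walls of $s$ into *contours* $\gamma$, two walls being connected if they lie on a common elementary square. The label differences on one contour add to zero around every square. They are therefore the differences of a finitely supported function $u^\gamma$, and $s=a+\sum_\gamma u^\gamma$.

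The function $u^\gamma$ vanishes outside the set $V_\gamma$ of cells that $\gamma$ separates from infinity. The endpoints of $\gamma$ can be joined without crossing another contour $\gamma'$. So they lie either all outside $V_{\gamma'}$ or all inside, and in the second case $V_\gamma\subsetneq V_{\gamma'}$.

Suppose $s_x\ne a$. Start from $\tau\equiv a$ and $z=x$. Since $s_z\ne\tau_z$, some unused contour has $z\in V_\gamma$. Choose one with the largest $V_\gamma$ and add $u^\gamma$ to $\tau$. Let the next $z$ be the first cell outside $D$, in a fixed order, at which $\tau_z\ne a$. Repeat until there is none.

By maximality, no unused contour encloses a used one, so $s=\tau$ at the endpoints of all walls of $\tau$. Each $z$ is determined by the earlier choices, and at most $C^n$ labeled contours of size $n$ enclose a given cell. At most $C^n$ configurations $\tau$ with $n$ walls can therefore arise. The probability in (12) is at most $\sum_{n\ge1}C^ne^{-t_0n/4}$, which is below $\eta$ for large $t_0$.

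The next step replaces the cluster expansion of Pirogov–Sinai theory [13]. If the conclusion of (12) holds for $(D,a)$, then every finite $V$ satisfies

$$
F(V,a)\le|V|\,\frac{F(D,a)+\theta|\partial D|}{|D|}+\theta|\partial V| .\tag{13}
$$

To see this, distribute the free energy of the Gibbs state of $(D,a)$ over its cells. Let $\phi_x$ be the expectation of the sum of

- the on-site and boundary terms at $x$,
- half of each internal bond term of $K+P$ at $x$,
- the field energy $\frac g4\sum_zE_{xz}^2$,

minus $T$ times the entropy of cell $x$ conditional on the preceding cells of $D$ in a fixed order. Then $\sum_{x\in D}\phi_x\le F(D,a)$.

For $A\subset D$, use the restricted state and the trial field $\chi E$. Strong subadditivity, which holds for lattice fermions [14], bounds its entropy below by the sum of the conditional entropies. By (7), the field energy $\frac g2\sum_b\chi^2E_b^2$ exceeds its share in $\sum_A\phi_x$ by at most $CW\ell|\partial A|$. Each new boundary bond costs at most $2J\eta$ in the $J$ term. With (9), and enlarging the constant in $\kappa$ if needed,

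$$
F(A,a)\le\sum_{x\in A}\phi_x+(\kappa+2J\eta)|\partial A| .\tag{14}
$$

Now order all translates of $D$ meeting $V$ at random, and assign each cell of $V$ to the first translate covering it. This is Matheron's "dead leaves" partition [15]. Each cell occupies a uniformly distributed position in its translate. Two neighbors in direction $i$ fall in different pieces with probability at most $|\partial_iD|/|D|$, where $\partial_iD$ consists of the boundary bonds in that direction.

The mean total boundary of the pieces is thus at most $|\partial V|+2|V||\partial D|/|D|$. Glue the pieces by (10), apply (14) and average. Since $2\kappa+2J\eta\le\theta/2$, we obtain (13).

These estimates now close on themselves. Let $e_N$ be the minimum of $[F(D,a)+\theta|\partial D|]/|D|$ over all labels $a$ and all nonempty subsets $D$ of a cube of side $N$. For a minimizing pair,

$$
\sum_{a'}F(D_{a'},a')\ge e_N|D|-\theta(|\partial D|+2n)=F(D,a)-2\theta n .
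$$

By (11) the hypothesis of (12) holds, and hence so does (13).

The sequence $e_N$ decreases, and some label occurs in a minimizer for infinitely many $N$. Taking $V$ to be a large cube identifies $\lim e_N$ with $f$. Therefore

$$
\begin{aligned}
F(V,a)&\ge f|V|-\theta|\partial V|&&\text{for all $V$ and every }a,\\
F(V,a)&\le f|V|+\theta|\partial V|&&\text{for all $V$ and at least one }a .
\end{aligned}\tag{15}
$$

Call a label *stable* if it satisfies the second line.

Let $a$ be stable and $D$ arbitrary, and put $V'=D\setminus D_a$. By (15),

$$\sum_{a'\ne a}F(D_{a'},a')\ge F(V',a)-3\theta n .$$

Equations (10) and (11) then give $F_\tau-F(D,a)\ge(J-3\kappa-3\theta)n\ge Jn/2$. So each cell carries the label $a$ with probability at least $1-\eta$, in every volume. These states, in growing cubes, are the phases of the theorem. Their densities give tangents to the concave function $f$.

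A stable label satisfies $p_a-\min_{a'}p_{a'}\le CW$. Indeed, its state gives

$$f\ge\min p+(1-\eta)(p_a-\min p)-CW,$$

while a product state with neutral cells gives $f\le\min p+CW$. For large $U/W$, therefore, the label $2$ is never stable. Only $0$ is stable at $h=U/2$, and only $\uparrow$ or $\downarrow$ at $h=-U/2$.

The values of $h$ at which $0$ is stable form a closed set, as do those at which $\uparrow$ or $\downarrow$ is stable. The two sets cover the interval, so they meet. The tangent slopes are at most $2\eta$ on the first set and at least $1-\eta$ on the second. By concavity the sets meet at a single point $h_c$. Since $f$ is jointly continuous and its slope jumps across $1/2$ there, $h_c$ is continuous. Only the norms, range and number conservation of the terms of $K$ were used, so (a) is proved.

To prove (b), note that a number-conserving quasi-free state of the $c$ electrons, with frozen labels, satisfies

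$$
\langle\mathcal C(q)\rangle\le\mathcal C(\langle q\rangle)+Cg|\Lambda| .\tag{16}
$$

This holds because $G>0$ and charge covariances between different cells are nonpositive. The reference Fermi seas thus give $f\le\min_af_a+Cg$.

Conversely, take the phase of a stable label $a$. Drop the nonnegative $J$ and Coulomb terms, and bound the entropy by $\ln256$ per cell. Replacing the $d$ variables by $a$ lowers the energy bound by at most $C\eta W$ per cell. For the $d$ hopping this follows from

$$\pm(d^\dagger_{x\sigma}d_{y\sigma}+{\rm h.c.})\le(n^d_{x\sigma}-n^d_{y\sigma})^2 .$$

Neutrality allows us to insert the chemical potential $\mu_a$. Let $\nu_{j\sigma}(k)\in[0,1]$ be the momentum distribution and $\nu^0_{j\sigma}$ the reference step function. Then

$$
f\ge f_a+\sum_{j\sigma}\int_k|e_{j\sigma}-\mu_a|\,|\nu_{j\sigma}-\nu^0_{j\sigma}|-C(\eta W+T).\tag{17}
$$

So $f_a\le\min_{a'}f_{a'}+C\delta W$, which gives $h_c=h_0+O(\delta W)$. The integral in (17) is at most $C\delta W$. The density of states is bounded by $C/W$, so $\int_k|\nu-\nu^0|\le C\delta^{1/2}$, and the moments follow.

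At $B=0$ the labels $\uparrow$ and $\downarrow$ are stable together, by symmetry. For $B>0$ the label $\downarrow$ is excluded, because $f$ is even and concave in $B$ and so cannot give a negative moment. This proves (b).

For the first part of (c) we bound the ground state energy from below. The inequality just used for the $d$ hopping absorbs it into the $J$ term, after which the labels are conserved. Fix them, with $n$ walls, and choose any $\psi_x\in[\mu_\uparrow,\mu_0]$ on $\Lambda$. Completing the square gives

$$\mathcal C\ge\sum_x\psi_xq_x-\frac1{2g}\sum_b(\nabla_b\psi)^2,$$

where extending $\psi$ by zero outside $\Lambda$ costs only a surface term.

Remove the $c$ hopping across walls and across a grid of blocks of side $R$, at a cost of at most $W$ per bond. Replace $\psi$ by its block averages. In each remaining region the one-particle operator is a restriction of $e_{j\sigma}-\mu$. The energy is at least the trace of the same restriction of $\min(e_{j\sigma}-\mu,0)$. Up to surface terms, the total energy is therefore at least

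$$
\sum_x\Omega_{s_x}(\psi_x)+(J-2W)n-\frac1{2g}\sum_b(\nabla_b\psi)^2-\frac{CW|\Lambda|}R-CR\sum_b|\nabla_b\psi| .\tag{18}
$$

We may replace every nonzero label by $\uparrow$, which creates no walls. Indeed $\Omega_2\ge\Omega_\uparrow$ for large $U$. Also $\Omega_\downarrow\ge\Omega_\uparrow$, since the valence contribution is even and concave in the spin splitting.

Regard the cells as cubes of side $\sqrt g$. The $\uparrow$ cells form a set $X$ with $S(X)=gn$. Take for $\psi_x$ the cell averages of the minimizer in (2), or a constant if $n=0$. Jensen's inequality gives

$$
\sum_xv_{s_x}(\psi_x)+\frac1{2g}\sum_b(\nabla_b\psi)^2\le g^{-3/2}\Gamma(X)\le\frac{\lambda_cn}{\sqrt g}.
$$

A constant trial function shows also that $g^{-3/2}\Gamma(X)\le CW|\Lambda|$, so $\sum_b|\nabla_b\psi|\le CW|\Lambda|/\ell$. Choose $R=\lceil\ell^{1/2}\rceil$. If $(J-2W)\sqrt g\ge\lambda_c$, then (18) and the entropy bound yield

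$$
-C(W^{3/4}g^{1/4}+T)\le f-\min(0,h-h_0)\le Cg .
$$

Concavity in $h$ converts this into the stated bounds on $\rho$.

Now let $J\sqrt g\le\lambda<\lambda_c$. Choose $Q,X$ with $\Gamma(X)>\lambda S(X)$, and let $\psi$ be the minimizer. The excess density $\nu=\nabla^2\psi=v_X'(\psi)$ is bounded, and the normal derivative of $\psi$ vanishes on the boundary of $Q$. Reflecting $Q$ to a torus shows that $\psi$ is continuously differentiable.

The energy of phase $a$ at excess density $\nu$ is $f_a+v_a^*(\nu)$, where the star denotes the Legendre transform. Integration by parts gives

$$\int_Q\big[v_X^*(\nu)+\tfrac12|\nabla\psi|^2\big]=-\Gamma(X).$$

Divide $Q$ into cells of side $\sqrt g\,[1+o(1)]$. Group them into blocks of side $R=\lceil\ell^{1/2}\rceil$, each lying inside or outside $X$. Give each block its label and the restricted Fermi sea with the block average of $\nu$. Fill space with mirror images of $Q$.

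Averaging does not raise the band energy, since $v^*$ is convex, and the block boundaries cost $CW/R$ per cell. For the mean charge in (16), use in (4) the field $-\nabla\psi/\sqrt g$ averaged over cell faces, rescaled by the same factor $1+o(1)$. The block averaging is corrected by an additional field of size at most $CR$ inside each block. As $R\ll\ell$, the Coulomb energy per cell is at most the mean of $\frac12|\nabla\psi|^2$ plus $o(1)$. Hence

$$
f(h_0)\le\frac{\lambda S(X)-\Gamma(X)}{|Q|}+o(1)\le-c_1W\tag{19}
$$

for some $c_1>0$ and all small $g$.

On the other hand, (18) with constant $\psi$ gives $f\ge\min(0,h-h_0)-CT$ at $h=h_0\pm CW$. Suppose that $c<\rho<1-c$ held only on an interval shorter than $cW$. Integrating $\rho$ inward from these two endpoints would give $f(h_0)\ge-C(cW+T)$. For small $c$ and $T$ this contradicts (19).

It remains to prove (3). For the lower bound take a plane interface through the middle of a large cube. On almost every normal line, a profile of bounded energy must come close to $\mu_\uparrow$ on one side and to $\mu_0$ on the other. The usual inequality $\frac12\psi'^2+v\ge|\psi'|\sqrt{2v}$ then gives the integral in (3).

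For the upper bound reflect $Q$ to a torus, and use $v_a(\mu)\le\frac12\mathcal N(\mu-\mu_a)^2$. The resulting quadratic problem has its minimizer in $[\mu_\uparrow,\mu_0]$, so

$$
\Gamma(X)\le\tfrac12\mathcal N(\mu_0-\mu_\uparrow)^2\Big\langle1_X,\frac{k^2}{\mathcal N+k^2}1_X\Big\rangle .
$$

Bound the multiplier by $\sum_ik_i^2/(\mathcal N+k_i^2)$. The $i$th term contributes

$$
\frac{\sqrt{\mathcal N}}4\int dt\,e^{-\sqrt{\mathcal N}|t|}\,\|1_X(\cdot+t\hat e_i)-1_X\|_{L^2}^2\le\frac{S_i}{2\sqrt{\mathcal N}},
$$

where $S_i$ is the interface area normal to axis $i$. Summing over $i$ gives (3) and completes the proof. The two bounds in (3) would coincide if both phases had the same constant density of states between the two Fermi levels.

To compare with Ref. [3], write the bare gap between the valence and narrow bands as $2\Delta=h+6J-3W/2$. At fixed $\Delta$, $J$ and $I$, part (b) places the transition at

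$$
(\tfrac32-\alpha)W_c=6J+I-2\Delta+2|B|+O(\delta W).
$$

The metal lies on the narrow-band side, and a magnetic field drives the semiconductor into it. These mean field predictions thus hold in the interacting model when $J^2g$ is large. Part (c) shows that the Coulomb interaction is essential. At fixed $J$ and small enough $g$ and $T$, the direct transition is absent.

Several limits of the result should be noted.

- Part (a) requires $J\gg W$, far from the parameters fitted in Ref. [3], so we make no numerical prediction for the alloys. The line of critical points lies outside our temperature range.
- Alloying enters only through the parameters, without disorder.
- The metal is identified by its momentum distribution, to accuracy $O(\delta^{1/2})$. We do not prove a sharp Fermi surface or compute the conductivity.
- For $\lambda_c<J\sqrt g<C_\eta W^{3/2}$ we show that the transition window shrinks to zero as $g,T\to0$, but not that it vanishes at finite $g$.

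In conclusion, we have proved that a three-dimensional multiband model with the long-range Coulomb interaction has a surface of direct first-order transitions between a semiconductor and a ferromagnetic metal of the same density. The condition $J^2g\gtrsim W^3$ is optimal up to a constant. In the limit of weak Coulomb coupling and low temperature the exact threshold is given by (2) and bounded by (3). The mismatch between the Fermi levels of the two phases, which a comparison of homogeneous energies does not test, sets the interface energy needed for the transition to be direct.

**References**

[1] V. Jaccarino *et al.*, Phys. Rev. **160**, 476 (1967).

[2] V. I. Anisimov, S. Yu. Ezhov, I. S. Elfimov, I. V. Solovyev, and T. M. Rice, Phys. Rev. Lett. **76**, 1735 (1996).

[3] V. I. Anisimov, R. Hlubina, M. A. Korotin, V. V. Mazurenko, T. M. Rice, A. O. Shorikov, and M. Sigrist, Phys. Rev. Lett. **89**, 257203 (2002).

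[4] S. Yeo *et al.*, Phys. Rev. Lett. **91**, 046401 (2003).

[5] K.-Y. Yang, Y. Yamashita, A. M. Läuchli, M. Sigrist, and T. M. Rice, arXiv:1102.1190.

[6] J. Lorenzana, C. Castellani, and C. Di Castro, Phys. Rev. B **64**, 235127 (2001); C. Ortix *et al.*, cond-mat/0610780. The scaling variable $J^2g/W^3$ and continuum functionals of the type (2) originate in this work.

[7] R. Jamei, S. Kivelson, and B. Spivak, Phys. Rev. Lett. **94**, 056805 (2005).

[8] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] C. Yin and A. Lucas, arXiv:2603.13212.

[10] E. Thoma, arXiv:2501.02733; A. Cohen and F. Hernández, arXiv:2510.27129.

[11] S. Armstrong and S. Serfaty, arXiv:1906.09848.

[12] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[13] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984). The notion of a stable phase is taken from this theory.

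[14] H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003). We use $S(A\cup A')+S(A\cap A')\le S(A)+S(A')$ for the entropies of restrictions of an even state.

[15] G. Matheron, *Modèle séquentiel de partition aléatoire* (Centre de Morphologie Mathématique, Fontainebleau, 1968).
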